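# A short proof that 8-regular graphs decompose into paths of length four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botler and Talon proved that the edges of every 8-regular graph can be partitioned into paths of length four so that each vertex is an end of exactly two paths. We give a short, self-contained proof. It also shows that each vertex can be made the middle vertex of exactly one path.

## 1. Introduction

Graphs are finite and simple, and multigraphs may have parallel edges. The length of a path is its number of edges.

Kouider and Lonc [4] conjectured that every $2\ell$-regular graph decomposes into paths of length $\ell$ so that each vertex is an end of exactly two paths. This strengthens the path case of the Graham–Häggkvist conjecture on tree decompositions [2]. Kouider and Lonc proved their conjecture for graphs of girth at least $(\ell+3)/2$. This covers $\ell\le 3$, and triangle-free graphs for $\ell=4$. Botler and Talon [1] settled the case $\ell=4$ in full, and theirs is the only previous proof known to us. For large degrees, approximate path decompositions were obtained in [5].

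We prove the theorem of Botler and Talon with one additional conclusion, concerning the middle vertices.

**Theorem.** *The edges of every 8-regular graph can be partitioned into paths of length four so that each vertex is an end of exactly two paths and the middle vertex of exactly one.*

**What is new.** As in [1], we cut a 4-factor into two-edge paths, extend them at both ends along an Eulerian orientation of the remaining edges, and exchange end edges to remove repeated vertices. In [1] this plan requires three substantial arguments:

1. a special orientation, built by analysing "trapped" paths, triangles and copies of $K_4$, and chains of "quasi-trapped" triangles;
2. a case analysis that exchanges edges among up to four trails at once;
3. a further switching argument, with a three-part invariant, to remove the triangles that survive.

We replace the first by one rule at each vertex, and the second by a single swap (Lemma 2). The third is not needed. The surviving triangles come from two-edge paths with the same pair of ends, and we avoid such paths from the start by using a bipartite 2-factor without 4-cycles (Lemma 1).

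Lemma 1 itself is not new. Its proof is the square contraction used for the travelling salesman problem by Karp and Ravi [3] and van Zuylen [6, Lemma 1]. We give it in full, so the only results we assume are two textbook facts.

- (Euler) A graph with all degrees even has an orientation in which each vertex has equal in-degree and out-degree.
- (Kőnig) A regular bipartite multigraph of positive degree has a perfect matching.

## 2. Two lemmas

A *2-factor* is a family of vertex-disjoint cycles covering all vertices. In a multigraph, two parallel edges count as a cycle. A *square* is a 4-cycle whose vertices span no further edge. In a simple bipartite graph, every 4-cycle is a square.

**Lemma 1.** *Every cubic bipartite multigraph $B$ has a 2-factor in which no cycle is a square of $B$.*

*Proof.* We use induction on the number of vertices. If $B$ has no square, take the complement of a perfect matching.

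Otherwise, let $Q=x_1y_1x_2y_2x_1$ be a square. Each vertex of $Q$ has exactly one edge leaving $Q$. Delete the edges of $Q$, identify $x_1,x_2$ to a vertex $x$, identify $y_1,y_2$ to a vertex $y$, and add an edge $xy$. The result is a smaller cubic bipartite multigraph. Let $S$ be a 2-factor of it given by induction.

Keep the cycles of $S$ that avoid $x$ and $y$. They are not squares of $B$, since $B-V(Q)$ was not changed. Replace the other one or two cycles by a single cycle of $B$, as follows.

- If $S$ uses $xy$, the rest of the cycle through $xy$ becomes a path in $B$ from some $x_i$ to some $y_j$, with its inner vertices outside $Q$. Close it with the three-edge path $Q-x_iy_j$.
- If $S$ does not use $xy$, it uses all four edges leaving $Q$. The cycles through $x$ or $y$ become two vertex-disjoint paths in $B$, whose ends pair up the four vertices of $Q$. At least one of the two perfect matchings of $Q$ pairs them differently. Adding it joins the two paths into one cycle.

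In both cases we obtain a 2-factor of $B$. The new cycle contains all four vertices of $Q$ and at least one more, so it is not a square. ∎

In the next lemma, no relation is assumed between the permutation and the edges of $H$.

**Lemma 2.** *Let $H$ be a 4-regular graph with vertex set $V$. Let $v\mapsto v^+$ be a permutation of $V$, with inverse $v\mapsto v^-$, such that $v^-,v,v^+$ are distinct for every $v$. Then we can orient $H$ with all in-degrees and out-degrees equal to 2, and label the two out-neighbours of each vertex $v$ as $a(v)$ and $b(v)$, so that*

$$a(v),\quad v,\quad v^+,\quad b(v^+)$$

*are distinct for every $v$.*

*Proof.* At each vertex $v$, divide the four incident edges into two pairs, making $vv^+$ and $vv^{++}$ a pair whenever both are edges of $H$. Splitting every vertex in two according to its pairs gives a disjoint union of cycles. Orient each of these cycles cyclically. This orients $H$ so that, in each pair at $v$, one edge enters $v$ and the other leaves it. Hence all in-degrees and out-degrees are 2, and for every $v$,

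$$v^+\text{ and }v^{++}\text{ are neither both in-neighbours nor both out-neighbours of }v. \tag{$*$}$$

Call a labelling of the out-neighbours *admissible* if

$$a(v)\ne v^+\quad\text{and}\quad b(v)\ne v^-\qquad\text{for every }v.$$

An admissible labelling exists. If $v^+$ is an out-neighbour of $v$, label it $b(v)$, and if $v^-$ is one, label it $a(v)$. These demands are compatible because $v^+\neq v^-$.

Say that there is a *clash at $v$* if $a(v)=b(v^+)$. An admissible labelling without clashes satisfies the lemma. Choose an admissible labelling with the fewest clashes, and suppose it has a clash at $v$. Write

$$w=v^+,\qquad x=a(v)=b(w).$$

The two in-neighbours of $x$ are $v$ and $w$. Neither $v^-$ nor $w^+$ belongs to $\{v,w\}$, so $a(v^-)\ne x$ and $b(w^+)\ne x$.

Swapping $a(v)$ and $b(v)$ can affect clashes only at $v$ and $v^-$. It removes the clash at $v$, and it leaves none at $v^-$ because $a(v^-)\neq x$. By minimality, the swapped labelling is not admissible. Therefore

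$$v\to w\quad\text{or}\quad x=v^-. \tag{1}$$

Likewise, swapping $a(w)$ and $b(w)$ instead removes the clash at $v$, and it leaves none at $w$ because $b(w^+)\ne x$. Therefore

$$w\to v\quad\text{or}\quad x=w^+. \tag{2}$$

If $x=v^-$, then $x^+=v$ and $x^{++}=w$ are both in-neighbours of $x$, contrary to $(*)$. So (1) gives $v\to w$. Since $H$ is simple, (2) now gives $x=w^+$. But then $v^+=w$ and $v^{++}=x$ are both out-neighbours of $v$, again contrary to $(*)$. ∎

## 3. Proof of the theorem

Let $G$ be an 8-regular graph with vertex set $V$.

**The middle edges.** Orient $G$ with all in-degrees and out-degrees equal to 4. Form a bipartite graph $B$ on $V$ and a disjoint copy $V'=\{v':v\in V\}$, with an edge $u'v$ for each arc $u\to v$. Then $B$ is simple and 4-regular, and its edges correspond bijectively to those of $G$. This orientation of $G$ plays no further role.

Delete a perfect matching from $B$ and apply Lemma 1. We obtain a 2-factor $S$ of $B$ whose cycles all have length at least six. Let $F$ be the corresponding spanning subgraph of $G$. It is 4-regular, because $v$ and $v'$ each have degree 2 in $S$.

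Choose a direction around each cycle of $S$. For $v\in V$, denote the next two vertices after $v$ on its cycle by $m(v)'$ and $v^+$. Both $v\mapsto m(v)$ and $v\mapsto v^+$ are permutations of $V$, and the two-edge paths

$$v,\ m(v),\ v^+\qquad(v\in V)$$

partition $E(F)$. Each cycle of $S$ contains at least three vertices of $V$, so $v^-,v,v^+$ are always distinct.

**The end edges.** Apply Lemma 2 to the permutation $v\mapsto v^+$ and the 4-regular graph $H=G-E(F)$. For $v\in V$, consider the walk

$$P_v:\quad a(v),\ v,\ m(v),\ v^+,\ b(v^+).$$

Its four vertices other than $m(v)$ are distinct by Lemma 2. The vertex $m(v)$ is adjacent in $F$ to $v$ and $v^+$. It therefore differs from these two vertices, and also from their $H$-neighbours $a(v)$ and $b(v^+)$. Thus $P_v$ is a path of length four.

The middle edges of the paths $P_v$ use each edge of $F$ exactly once. Their end edges use each arc of $H$ exactly once, with the head of the arc as the end of the path. So the paths partition $E(G)$, and each vertex, having in-degree 2 in $H$, is an end of exactly two of them. Finally, $m$ is a permutation, so each vertex is the middle vertex of exactly one path. ∎
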